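# Parametric instability of breathing analogue FLRW Jellium models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the stability of electro-acoustic modes on the free Hubble flows of a polytropic Jellium, for any background charge and any oscillation amplitude. Without background charge all modes remain bounded. With background charge the flow is periodic, and we prove that it has infinitely many bands of exponential growth for every adiabatic index $\gamma\ge1$, although the model has no Jeans instability. For $1\le\gamma\le5/3$ every resonance of order $j\ge3$ is open, there are no other bands, and the limit $5/3$ is sharp. We obtain the positions, widths and growth rates of the high-order bands, including their prefactors. We also prove that the instability persists in the full nonlinear fluid equations.

## I. INTRODUCTION

The growth of cosmic structure is an experiment that cannot be repeated. Analogue gravity [1] looks for laboratory systems obeying similar equations, and one of the simplest is Jellium, an electron fluid on a rigid, uniform positive background. Kolomeisky showed that it supports Hubble flows governed by a Friedmann equation [2]. Without the background charge, the flow is a Coulomb explosion. With it, the flow breathes periodically, like a universe with a negative cosmological constant.

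The normal modes of these flows were classified in Ref. [3], where instability was ruled out on the grounds that the restoring term in the mode equation is positive. Pereira, Velten, Lustosa and Schmidt [4] then solved the mode equation on two externally driven backgrounds. They studied the free flow with pressure numerically, and only for the Coulomb explosion, expecting the background charge to have a negligible qualitative effect. They treated the nonlinear regime in a single-mode approximation.

Our goal is to settle the stability of the free flow analytically. We find that any nonzero background charge makes a nonstatic flow with pressure unstable. The stability conclusions of Refs. [3,4] hold for the Coulomb explosion but do not extend beyond it.

The mechanism is parametric resonance, familiar from preheating [5] and from condensate analogues [6]. For pressureless plasmas, Floquet theory has been applied to radial oscillations [7] and to anisotropic affine perturbations in the plane [8], with large amplitudes treated numerically. With pressure, spectral instability is known for small-amplitude travelling waves [9].

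A periodic coefficient does not by itself guarantee resonance. All bands are open for the Mathieu equation [10] and for generic Hill equations [11], but the Lamé equation of conformal preheating has only one [5]. Small-amplitude results for Hill equations driven by a nonlinear oscillator are given in Ref. [12]. To handle all amplitudes, we apply a Weyl-type Green identity in complex time. We have not found this argument in the literature. We also use two established ideas: complex singularities control exponentially narrow gaps [13], and high-order approximate solutions turn linear instability into nonlinear instability [14].

Section II describes the background and its continuation to complex time. Section III contains the linear and nonlinear analyses, and Sec. IV discusses their scope.

## II. HYDRODYNAMIC AND COSMOLOGICAL PICTURE OF BREATHING JELLIUM

The electron fluid obeys

$$
\partial_tn+\nabla\cdot(n\mathbf v)=0,\qquad mn(\partial_t+\mathbf v\cdot\nabla)\mathbf v=-\nabla p-en\nabla V,\qquad \nabla^2V=-4\pi e(n-n_0),\tag{1}
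$$

with $p\propto n^\gamma$ and $\gamma\ge1$. The Hubble flow is $\mathbf v=H\mathbf x$, $n=n_i/b^3$, $H=\dot b/b$. In the notation of Ref. [4], with $b=H=1$ initially,

$$
\dot b^2=W(b)^2\equiv\Omega_E-\frac{\Omega_n}{b}-\Omega_0b^2,\qquad \Omega_E=1+\Omega_n+\Omega_0 .\tag{2}
$$

Here $\omega_p^2=4\pi e^2n_i/m=3\Omega_n/2$ and $\Omega_0=4\pi e^2n_0/3m$. Every nonstatic flow can be normalized in this way.

For $\Omega_0>0$,

$$
W^2=\frac{\Omega_0}{b}(b-b_-)(b_+-b)(b+b_3),\qquad 0<b_-<1<b_+,\qquad b_3=b_-+b_+ ,\tag{3}
$$

and $b$ oscillates between $b_-$ and $b_+$ with some period $T$.

We shall need the time variables $d\xi=dt/b^q$, with $q\ge1$. Define

$$
\xi(b)=\int_{b_-}^b\frac{db'}{b'^qW},\qquad \ell_q=\int_{b_-}^{b_+}\frac{db}{b^qW},\qquad A_q=\int_{b_+}^\infty\frac{db}{b^q|W|},\qquad \xi_*=\ell_q+iA_q .\tag{4}
$$

To continue $b(\xi)$ to complex time, we study the map $\xi(b)$ on the sector $0<\arg b<\beta$, where $\beta=\min(\pi/2,\pi/q)$. The branch of $W$ is fixed by

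$$
2\arg W=\arg(b-b_-)+\arg(b-b_+)+\arg(b+b_3)-\arg b-\pi .
$$

On the ray $\arg b=\beta$ we have

$$
\beta-\pi/2<\arg W<\pi/2 .\tag{5}
$$

The upper bound follows from $\arg(b-b_\pm)<\pi$ and $\arg(b+b_3)<\beta$. For the lower bound, let

$$
g(s)=\beta-\arg(b+s)=\int_0^s\frac{\operatorname{Im}b}{|b+s'|^2}\,ds' .
$$

Since $\operatorname{Re}b\ge0$, the function $g$ is strictly concave and $\arg(b-s)-\beta\ge g(s)$. Hence $g(b_3)<g(b_-)+g(b_+)$, the first three arguments add up to more than $3\beta$, and (5) follows.

Now follow the boundary of the sector.

- The intervals $(0,b_-)$, $(b_-,b_+)$ and $(b_+,\infty)$ are mapped, respectively, down the imaginary axis to $0$, along $(0,\ell_q)$, and vertically up to $\xi_*$.
- On the ray, $\xi-\xi_*$ is an integral of $-b^{1-q}/W$ against the positive measure $d|b|/|b|$. By (5), the integrand has positive real part if $q\ge2$ and positive imaginary part if $q\le2$. The image therefore lies in $\operatorname{Re}\xi>\ell_q$ or in $\operatorname{Im}\xi>A_q$, respectively.
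- Near $b=0$, $d\xi/db\simeq-ib^{1/2-q}/\sqrt{\Omega_n}$. For $q\ge2$, a small arc around $0$ is mapped to a large arc in the right half-plane. For $q<2$, its image lies in $\operatorname{Im}\xi>A_q$, because it either recedes upward to infinity or shrinks to the endpoint of the image of the ray.

Thus, for every $q$, the image of the boundary winds once around each point with $0<\operatorname{Re}\xi<\ell_q$ and $0<\operatorname{Im}\xi\le A_q$. For $q\ge2$ it also winds once around the rest of the half-strip above this rectangle, and around the points $\ell_q+i\sigma$ with $\sigma>A_q$. The argument principle, together with local inversion on the sides, gives two facts.

**(a)** For every $q\ge1$, $b(\xi)$ is holomorphic and nonzero on the closed rectangle $[0,\ell_q]+i[0,A_q]$ except at $\xi_*$. It is positive on both vertical sides. Near the corner,

$$
\xi-\xi_*=-\frac{i\,b^{-q}}{q\sqrt{\Omega_0}}\left[1+O(b^{-2})\right],\tag{6}
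$$

where the bracket is a convergent series in $1/b$.

**(b)** For $q=2$, write $\tau=\xi$ and $L=\ell_2$. Then $b(\tau)$ is holomorphic, with

$$
0<\arg b<\pi/2,\tag{7}
$$

in the half-strip $0<\operatorname{Re}\tau<L$, $\operatorname{Im}\tau>0$, and on the ray $L+i\sigma$, $\sigma>A_2$. Moreover, $b\to0$ uniformly as $\operatorname{Im}\tau\to\infty$. On the imaginary axis $b$ is positive and $b(i\sigma)\simeq4/(\Omega_n\sigma^2)$ for large $\sigma$.

## III. EVOLUTION OF ELECTRO-ACOUSTIC EXCITATIONS

### A. The mode equation and the Coulomb explosion

An isentropic density contrast $h$ with comoving wavenumber $k$ obeys [3,4]

$$
\ddot h+2H\dot h+\left(\frac{\omega_p^2}{b^3}+\frac{\kappa^2}{b^{3\gamma-1}}\right)h=0,\qquad \kappa=c_{si}k,\tag{8}
$$

where $c_{si}>0$ is the initial sound speed. We use the supercomoving time $d\tau=dt/b^2$ [15], with $\tau=0$ at minimum size. Then

$$
h''+Qh=0,\qquad Q=\omega_p^2\,b+\kappa^2b^{5-3\gamma}.\tag{9}
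$$

Consider first $\Omega_0=0$. Since $d\dot b/d\tau=\Omega_n/2$, we have $b=b_-/(1-x^2)$, where $x=\tau/\tau_\infty$, $\tau_\infty=2\sqrt{\Omega_E}/\Omega_n$ and $b_-=\Omega_n/\Omega_E$. Put $h=\sqrt{1-x^2}\,f$ and $K^2=\kappa^2\tau_\infty^2b_-^{5-3\gamma}$. Equation (9) becomes

$$
\frac{d}{dx}\left[(1-x^2)\frac{df}{dx}\right]+\left[6+K^2(1-x^2)^{3\gamma-4}-\frac1{1-x^2}\right]f=0 .\tag{10}
$$

This is a standard equation [16] in three cases of interest:

- For $\gamma=1$ it is Legendre's equation of degree $2$ and order $\sqrt{1-K^2}$.
- For $\gamma=4/3$ it is Legendre's equation of order $1$ and degree $\nu$, with $\nu(\nu+1)=6+K^2$.
- For $\gamma=5/3$ it is the spheroidal equation of order $1$, with separation constant $6$ and spheroidal parameter $K$.

The last case gives the isentropic spectra computed numerically in Ref. [4] in terms of known functions.

For $\gamma>1$, $(\tau_\infty-\tau)Q$ is integrable up to $\tau_\infty$, so $h$ has a finite limit. For $\gamma=1$ and $K>0$, the exponents of $h$ at $x=1$ are $(1\pm\sqrt{1-K^2})/2$, so $h\to0$. Every mode of the Coulomb explosion is therefore bounded, in agreement with Ref. [3].

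### B. Breathing backgrounds: the exact band structure

From now on $\Omega_0>0$, so $Q$ is positive, even and $2L$-periodic. Let $C$ and $S$ solve (9) with $C(0)=S'(0)=1$ and $C'(0)=S(0)=0$. The monodromy matrix is [17]

$$
\begin{pmatrix}D&2SS'\\2CC'&D\end{pmatrix},\qquad D=CS'+C'S,\tag{11}
$$

with all entries evaluated at $\tau=L$. Modes are bounded if $|D|<1$. If $|D|>1$, there is a solution growing as $e^{\mu t}$, where $\cosh\mu T=|D|$.

For any $a>0$, set $\psi=C+iaS$ and define the continuous angles $\theta=\arg\psi$ and $\phi=\arg(-i\psi')$, both zero at $\tau=0$. The Wronskian gives $\operatorname{Im}(\bar\psi\psi')=a$. Consequently

$$
\theta'=\frac{a}{|\psi|^2}>0,\qquad \phi'=\frac{aQ}{|\psi'|^2}>0,\qquad |\phi-\theta|<\frac\pi2 .
$$

Let $\chi=\phi-\theta$, and evaluate all angles at $\tau=L$. Since $aD=\operatorname{Im}(\psi\psi')$ and $a=|\psi||\psi'|\cos\chi$,

$$
D=\frac{\cos(\theta+\phi)}{\cos\chi},\qquad D^2-1=-\frac{\sin2\theta\,\sin2\phi}{\cos^2\chi},\qquad \tan\chi=-\frac{\operatorname{Re}(\bar\psi\psi')}{a}.\tag{12}
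$$

A mode therefore grows exponentially exactly when a multiple of $\pi/2$ lies strictly between $\theta$ and $\phi$. We also obtain

$$
\sinh\mu T\le|\tan\chi|,\tag{13}
$$

with equality when $\theta+\phi$ is a multiple of $\pi$.

As functions of $\tau$, the angles $\theta$ and $\phi$ reach $j\pi/2$ at the $j$th positive zeros of $CS$ and $C'S'$, respectively. These zeros do not depend on $a$. The Prüfer angle $\vartheta$ of $C$ or $S$ obeys $\vartheta'=\cos^2\vartheta+Q\sin^2\vartheta$, so the zeros decrease continuously and strictly to $0$ as $\kappa$ increases.

At $\kappa=0$, the Hubble rate solves (8) [3]. Thus $S\propto H$, whose first positive zero is $L$, and so $\theta=\pi$ and $\phi<3\pi/2$. For each $j\ge3$ there are therefore unique positive numbers $\kappa_j^\pm$, independent of $a$, such that

$$
\theta(\kappa_j^+)=j\pi/2,\qquad \phi(\kappa_j^-)=j\pi/2 .\tag{14}
$$

The $j$th band is the open interval between them. It is empty precisely when $\chi$ vanishes at $\kappa_j^+$.

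We now show that, for $1\le\gamma\le5/3$ and every $\kappa\ge0$, one can choose $a$ so that $\chi>0$. In this range $0\le5-3\gamma\le2$, so (7) implies

$$
\operatorname{Im}Q>0\tag{15}
$$

in the half-strip and on the ray $L+i\sigma$, $\sigma>A_2$.

On the imaginary axis, (9) reads $f_{\sigma\sigma}=Qf$ with $Q>0$. By Kneser's theorem, such an equation on a half-line has a solution with $f>0$ and $f_\sigma\le0$ [18]. Convexity gives $f_\sigma\to0$, so $-f_\sigma=\int_\sigma^\infty Qf$. If $f$ had a positive limit, the bound $Q\ge\omega_p^2b\simeq6/\sigma^2$ would give $-f_\sigma\ge\text{const}/\sigma$, which is not integrable. Hence $f\to0$.

Choose $a=-f_\sigma(0)/f(0)>0$, so that $\psi(i\sigma)=f(\sigma)/f(0)$. The strip has finite width and $Q$ is bounded in its upper part. Gronwall's inequality along horizontal segments then shows that $\psi$ and $\psi'$ tend to zero uniformly as $\operatorname{Im}\tau\to\infty$.

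On a vertical line $\tau=x+i\sigma$ with $0<x<L$, we have $\psi_{\sigma\sigma}=Q\psi$, and therefore

$$
\partial_\sigma\operatorname{Re}(\bar\psi\psi')=|\psi|^2\operatorname{Im}Q .\tag{16}
$$

Integration gives

$$
-\operatorname{Re}(\bar\psi\psi')\big|_{\tau=x}=\int_0^\infty|\psi|^2\operatorname{Im}Q\,d\sigma .\tag{17}
$$

Keep only the part $A_2+1\le\sigma\le A_2+2$ of this positive integral and let $x\to L$. This avoids the singular point and leaves a strictly positive lower bound. By (12), $\chi>0$.

At $\kappa_j^+$ we now have $\phi>j\pi/2$, so $\kappa_j^-<\kappa_j^+$. The bound $\chi<\pi/2$ gives $\kappa_j^+<\kappa_{j+1}^-$. At $\kappa=0$ we have $\phi>\theta=\pi$, which excludes bands with $j\le2$. This exclusion holds for every $\gamma$, since (9) does not involve $\gamma$ when $\kappa=0$. Finally, at a band edge exactly one off-diagonal entry of (11) vanishes, so the matrix is a Jordan block. We have proved the following.

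**Result 1.** *For all $\Omega_n,\Omega_0>0$ and $1\le\gamma\le5/3$,*

$$
0<\kappa_3^-<\kappa_3^+<\kappa_4^-<\kappa_4^+<\cdots\to\infty .\tag{18}
$$

*Exponentially growing modes exist exactly in the intervals $(\kappa_j^-,\kappa_j^+)$. At their endpoints and at $\kappa=0$ there are linearly growing modes. All other modes are bounded.*

The proof applies unchanged to positive sums of polytropes with $1\le\gamma\le5/3$. It also allows the Bohm term of a quantum fluid, which adds the real constant $\hbar^2k^4/4m^2$ to $Q$.

### C. Short-wavelength limit and the power spectrum

We now allow any $\gamma\ge1$ and keep the background fixed. Take $q=(3\gamma-1)/2$ in (4), and write $\ell=\ell_q$, $A=A_q$ and $\alpha=1/q$. With $w=b^{1-q/2}h$, Eq. (9) becomes

$$
w_{\xi\xi}+(\kappa^2+U)w=0,\qquad U=\omega_p^2b^{2q-3}-\frac{(b^{1-q/2})_{\xi\xi}}{b^{1-q/2}} .\tag{19}
$$

Since $b_\xi=0$ at the turning points, Eqs. (12)–(14) hold for $w$, with $L$ replaced by $\ell$. By fact (a), $U$ is holomorphic on the rectangle except at $\xi_*$ and is real on its vertical sides. Equation (6) gives

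$$
(\xi-\xi_*)^2\,U\to\tfrac14-\alpha^2\qquad(\xi\to\xi_*).\tag{20}
$$

Let $\Psi$ be the solution of (19) whose value and derivative at $\xi=iA$ agree with those of $e^{i\kappa\xi}$. It is real on the imaginary axis. Along any path starting at $iA$,

$$
\Psi(\xi)=e^{i\kappa\xi}-\frac1\kappa\int_{iA}^\xi\sin\kappa(\xi-\xi')\,U(\xi')\Psi(\xi')\,d\xi' .\tag{21}
$$

On the path down to $0$ and then along the real axis, $U$ is bounded and $|e^{i\kappa\xi}|$ does not decrease. Iteration of (21) gives $\Psi=e^{i\kappa\xi}[1+O(1/\kappa)]$, and similarly for $\Psi_\xi$. Thus $\Psi/\Psi(0)$ is an admissible $\psi$, with $a=\kappa+O(1)$, and

$$
\theta=\kappa\ell+O(1/\kappa),\qquad d\theta/d\kappa=\ell+O(1/\kappa).\tag{22}
$$

The second estimate follows from Cauchy's formula, because the first also holds for $\theta=(2i)^{-1}\ln[\Psi(\ell)/\Psi(-\ell)]$ when $|\operatorname{Im}\kappa|\le1$.

By the analogue of (16), $J=-\operatorname{Re}(\bar\Psi\Psi_\xi)$ is constant on the right side of the rectangle. Moreover, $\tan\chi=\kappa^{-1}J\,[1+O(1/\kappa)]$. We may therefore compute $J$ near the corner, reaching it along the top edge.

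• **$\gamma\ne5/3$.** Put $z=-i\kappa(\xi-\xi_*)$ and $F=e^{-i\kappa\xi_*}\Psi$. Then $F_{zz}=(1+U/\kappa^2)F$. By (20), $U/\kappa^2$ is bounded by $\text{const}/|z|^2$ and tends to $(\alpha^2-\frac14)/z^2$. Dominated convergence in (21), on the part of the top edge with $|z|\ge1$, gives

$$
F\to\sqrt{2z/\pi}\;K_\alpha(z)
$$

together with its derivative. This is the solution of the limiting equation that behaves as $e^{-z}$. Continuous dependence on the coefficients extends the convergence along the quarter circle from $z=i$ to $z=e^{i\pi}$, which lies on the right side.

On that side $z=re^{i\pi}$ and $J=\kappa e^{-2\kappa A}\operatorname{Im}(\bar FF_r)$. The identities [16]

$$
K_\alpha(re^{i\pi})=e^{-i\pi\alpha}K_\alpha(r)-i\pi I_\alpha(r),\qquad K_\alpha I_\alpha'-K_\alpha'I_\alpha=1/r
$$

yield

$$
J=\kappa e^{-2\kappa A}\left[-2\cos\pi\alpha+o(1)\right].\tag{23}
$$

Since $0<\alpha\le1$ and $\alpha\ne1/2$, the leading coefficient is nonzero.

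• **$\gamma=5/3$.** Here $U=\omega_p^2b$, which is integrable at the corner. One iteration of (21) along the top edge gives

$$
J=e^{-2\kappa A}\left[\operatorname{Re}\int_0^\ell U(\xi_*-s)\,e^{-2i\kappa s}\,ds+O(1/\kappa)\right].
$$

By (6), $b(\xi_*-s)$ equals $e^{i\pi/4}(2\sqrt{\Omega_0}\,s)^{-1/2}$ plus a function of bounded variation. The latter contributes $O(1/\kappa)$, and the Fresnel integral gives

$$
J=e^{-2\kappa A}\left[\frac{\sqrt\pi\,\omega_p^2}{2\,\Omega_0^{1/4}\kappa^{1/2}}+O(1/\kappa)\right].\tag{24}
$$

Between $\kappa_j^-$ and $\kappa_j^+$, the angle $\theta$ changes by $\chi(\kappa_j^-)$, and $\theta+\phi$ passes through $j\pi$. Combining this with (13) and (22)–(24) proves the following.

**Result 2.** *For all $\Omega_n,\Omega_0>0$ and every $\gamma\ge1$, all sufficiently high bands are open. As $j\to\infty$,*

$$
\kappa_j^\pm=\frac{j\pi}{2\ell}+O(1/j),\qquad \kappa_j^+-\kappa_j^-\sim\frac{r_j}{\ell},\qquad \max_{\text{band }j}\mu\sim\frac{|r_j|}{T},\tag{25}
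$$

*where*

$$
r_j=e^{-j\pi A/\ell}\times
\begin{cases}
-2\cos\dfrac{2\pi}{3\gamma-1},&\gamma\ne5/3,\\[3mm]
\dfrac{\sqrt\pi\,\omega_p^2}{2\,\Omega_0^{1/4}}\left(\dfrac{2\ell}{j\pi}\right)^{3/2},&\gamma=5/3.
\end{cases}\tag{26}
$$

This also shows that the upper limit in Result 1 is sharp. For any $\gamma_1>5/3$ we have $r_j<0$, so $\kappa_j^+<\kappa_j^-$ for all large $j$. At $\gamma=5/3$ the order is the opposite. The edges depend continuously on $\gamma$, so each of these bands closes at some $\gamma\in(5/3,\gamma_1)$.

The power spectrum $P(k,t)=|h_k(t)|^2$ of Ref. [4] therefore develops lines. Inside a band its envelope grows as $e^{2\mu t}$, unless the initial data lie exactly on the decaying Floquet solution. Between the bands it stays bounded. The lines approach the uniform spacing $\Delta k=\pi/(2\ell c_{si})$.

### D. The nonlinear regime

For plane-symmetric perturbations, all mode coupling can be retained. Let a fluid element with label $y$ have position $x_1=b\,[y+Y(y,\tau)]$, while its transverse coordinates follow the Hubble flow. Mass conservation gives $1+h=(1+Y_y)^{-1}$.

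Relative to the Hubble flow, the acceleration of the element is $b^{-3}Y_{\tau\tau}$. Gauss's law gives the electric acceleration $-\omega_p^2b^{-2}Y$, and the pressure contributes $c_{si}^2b^{2-3\gamma}(1+Y_y)^{-\gamma-1}Y_{yy}$. Equations (1) thus reduce exactly to

$$
Y_{\tau\tau}+\omega_p^2bY=G(Y_y)\,Y_{yy},\qquad G(u)=c_{si}^2b^{5-3\gamma}(1+u)^{-\gamma-1}.\tag{27}
$$

Its linearization is (9). We now follow Grenier's method [14].

Let $c_{si}k_0$ lie in an open band. By Result 2, $\mu\to0$ as $k\to\infty$, so among the multiples of $k_0$ some $k$ has the largest growth rate $\mu$. Put $\Lambda=\mu T/2L$. The growing mode is

$$
Y_1=e^{\Lambda\tau}\Pi(\tau)\cos ky,
$$

with $\Pi$ real and $4L$-periodic. We consider the solution of (27) whose initial data are those of $\delta Y_1$.

Construct $Y^{\rm a}=\sum_{l=1}^N\delta^lY_l$ by solving (27) order by order, with zero initial data for $l\ge2$. Each $Y_l$ contains only the harmonics $k,\dots,lk$. The zeroth harmonic is absent because the right side of (27) is a $y$-derivative.

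For each of these finitely many harmonics, the linear propagator is $O(e^{3\Lambda(\tau-\tau')/2})$. Duhamel's formula and induction then give $Y_l=O(e^{l\Lambda\tau})$, together with its derivatives. While $\eta=\delta e^{\Lambda\tau}$ is small, $Y^{\rm a}$ therefore solves (27) up to an error $O(\eta^{N+1})$ in the Sobolev space $H^2$.

The remainder $R=Y-Y^{\rm a}$ has zero initial data and obeys

$$
R_{\tau\tau}-G(Y_y)R_{yy}+\omega_p^2bR=\left[G(Y_y)-G(Y^{\rm a}_y)\right]Y^{\rm a}_{yy}+O(\eta^{N+1}).\tag{28}
$$

Define, over one spatial period,

$$
\mathcal E^2=\sum_{i=0}^2\int\left[(\partial_y^iR_\tau)^2+G(Y_y)(\partial_y^iR_y)^2+(\partial_y^iR)^2\right]dy .
$$

Fix $\rho>0$, independent of $N$, so small that the conditions

$$
\|R\|_{H^3}+\|R_\tau\|_{H^2}\le\rho,\qquad \|Y^{\rm a}\|_{H^4}+\|Y^{\rm a}_\tau\|_{H^2}\le\rho\tag{29}
$$

imply $|Y_y|\le1/2$. While (29) holds, $\mathcal E$ is equivalent to $\|R\|_{H^3}+\|R_\tau\|_{H^2}$. The derivatives $\partial_yG$ and $\partial_\tau G$ are bounded, and $\partial_y^2G$ is bounded in $L^2$.

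The highest commutator, $2(\partial_yG)R_{yyy}+(\partial_y^2G)R_{yy}$, is then $O(\mathcal E)$ in $L^2$, because $\|R_{yy}\|_\infty=O(\mathcal E)$. The first term on the right of (28) is $O(\mathcal E)$ in $H^2$. Differentiating $\mathcal E^2$ and integrating by parts gives

$$
\frac{d\mathcal E}{d\tau}\le M_0\,\mathcal E+M_N\,\eta^{N+1},\tag{30}
$$

where $M_0$ does not depend on $N$.

Choose $N$ with $(N+1)\Lambda>M_0$. Then $\mathcal E=O(\eta^{N+1})$. For a sufficiently small $\eta_0$, independent of $\delta$, both inequalities in (29) remain strict while $\eta\le\eta_0$. Quasilinear wave equations in one dimension are locally well posed in $H^3\times H^2$ [19], so the smooth solution exists throughout this interval. It satisfies, uniformly in $y$,

$$
h=\eta\,k\,\Pi(\tau)\sin ky+O(\eta^2).
$$

At the last maximum of $|\Pi|$ before $\eta$ reaches $\eta_0$, we have $\eta\ge\eta_0e^{-4\Lambda L}$. Decreasing $\eta_0$ if necessary, the first term dominates there. Since $t=T\tau/2L+O(1)$, we obtain our last result.

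**Result 3.** *For all $\Omega_n,\Omega_0>0$ and $\gamma\ge1$, the Hubble flow is nonlinearly unstable. There is an $\epsilon_0>0$ such that, for every sufficiently small $\delta$, a sinusoidal perturbation of size $\delta$ evolves smoothly under (1) to a root-mean-square density contrast of at least $\epsilon_0$. It does so by the time $\mu^{-1}\ln(1/\delta)+O(1)$.*

## IV. DISCUSSION AND FINAL REMARKS

Among the nonstatic free Hubble flows of a polytropic Jellium, only the Coulomb explosion keeps all its density modes bounded. A positive restoring force excludes the Jeans instability, but it does not stop the breathing motion from feeding plasma waves. The background charge has no perturbation of its own, yet it decides stability by making the expansion reverse. When $\Omega_0$ is small, the effect appears only over the long period of the oscillation.

Several limitations remain. For $\gamma>5/3$ we have not determined which of the finitely many low bands are open. The asymptotic formulas are not uniform as $\gamma\to5/3$ or $\Omega_0\to0$. Result 3 establishes departure from homogeneity but does not identify the final state. A conserved entropy perturbation adds only a periodic source to (9) and cannot remove the growing solutions. We have not treated the phenomenological entropy closure of Ref. [4], in which that perturbation is proportional to $h$.

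All results concern an ideal, unbounded fluid with immobile ions. By (25), the growth rates fall exponentially with the order of the band, so collisions and Landau damping should suppress the high bands and set an amplitude threshold for the low ones. Finding that threshold requires a kinetic calculation. Where it is exceeded, the signature of the instability is a set of growing lines in the density power spectrum, located by (14).
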